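\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\ccc}{CC}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}'}
\newcommand{\ccA}{\overline{\mathcal{A}'}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The order map for hypersurface coamoebas and its range}
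\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forsg{\aa}rd and Johansson attached an order, a point of a translated lattice inside a zonotope, to each lopsided component
of the complement of a hypersurface coamoeba. We define an injective order map on all components of the complement of the
closed coamoeba, and we determine its range. For every support, the orders that occur are exactly those lying over the interior of
a polytope defined by the edge graph of the Newton polytope. For generic arguments of the coefficients, the zonotope singles out
the orders that occur for all moduli. Finally, we find the dimensions and codimensions in which the moduli of every maximally
sparse polynomial can be chosen so that all orders occur at once.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Laurent polynomial in $n$ variables,
\[
f(z)=\sum_{\alpha\in A}c_\alpha z^\alpha,\qquad c_\alpha\in\C^*,
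\]
whose Newton polytope $\Delta=\Conv(A)$ has dimension $n$, and let $V$ be the set of vertices of $\Delta$.
The amoeba of $f$ is the image of its zero set in $(\C^*)^n$ under $z\mapsto(\log|z_1|,\dots,\log|z_n|)$.
Forsberg, Passare and Tsikh \cite{FPT} constructed an injective \emph{order map} from the components of the amoeba complement
to $\Delta\cap\Z^n$, whose image always contains $V$. Rullg{\aa}rd \cite{R} proved that nothing more can be said in terms of
$\Delta$ alone, since every set between $V$ and $\Delta\cap\Z^n$ is the image for some polynomial.

Taking arguments of the coordinates instead, one obtains the coamoeba $\cA(f)$, a subset of $\mathbf{T}^n=(\R/2\pi\Z)^n$ with closure
$\ccA(f)$. Forsg{\aa}rd and Johansson \cite{FJ} raised the problem of finding an order map in this setting, and they solved it for
some of the components. Say that $f$ is \emph{strictly lopsided} at $\theta$ if the numbers $c_\alpha e^{i\langle\alpha,\theta\rangle}$ lie
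in an open half-plane bounded by a line through the origin. Such points form the complement of the closed lopsided coamoeba, and we call a component
of the complement of $\ccA(f)$ \emph{lopsided} if it contains one. Let $B_A$ be a Gale dual of $A$, and let $m=|A|-n-1$ be the codimension. The main theorem of \cite{FJ}
(Theorem 4.3 with Propositions 4.6 and 4.7) maps the lopsided components onto those points of the translated lattice
$\Arg(c)B_A+2\pi\Z^m$ which are interior to the zonotope
\begin{equation}
\label{eqn:Z}
\cZ_A=\big\{\phi B_A \,\big|\, \phi\in\R^A,\ |\phi_\alpha-\phi_\beta|\le\pi\text{ for all }\alpha,\beta\in A\big\}.
\end{equation}
This map is bijective if the maximal minors of $A$ are relatively prime.

Less is known about the other components, which depend on the moduli of the coefficients. Distinct components are separated by the
\emph{shell}, the hyperplane arrangement formed by the coamoebas of the edges \cite[Lemma 2.3]{FJ}; see \cite{J,JS} for more on this arrangement.
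In the plane a component can only lie in a cell of the shell of index zero \cite{J}, but such a cell need not contain a component \cite[Section 5]{F2}.
Forsg{\aa}rd \cite{F1} determined the number of components when $A$ is a circuit. The upper bound $n!\Vol(\Delta)$ for this number, which we shall not use, is
treated in \cite{N} and, for $n=2$, in \cite{FJ2}. We know of no earlier description of the components that can occur for a general support.

Our construction starts from the fact that, for $\theta\notin\cA(f)$, the function $x\mapsto f(e^{x+i\theta})$ has a continuous argument on $\R^n$.
Following it to the region where the term of a vertex $v$ dominates, we obtain a real number $\phi_v$, and not only an angle. The vector $(\phi_v)$ determines
the order. It is an element of a set $\Lambda_V$ which depends only on the arguments of the vertex coefficients, and which covers the translated lattice of $V$
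finitely many times. Working in this cover removes the condition on the minors. The zonotope is replaced by the following polytope.

\begin{definition}
\label{dfn:P}
For an edge $[u,v]$ of $\Delta$, put $\ell(u,v)=|A\cap[u,v]|-1$. With $B_V$ a Gale dual of $V$, set
\[
\cP_A=\big\{\phi B_V\,\big|\,\phi\in\R^V,\ |\phi_u-\phi_v|\le\pi\,\ell(u,v)\text{ for every edge }[u,v]\text{ of }\Delta\big\}.
\]
\end{definition}

Write $\Lambda_V(S)$ for the part of $\Lambda_V$ lying over a set $S$. Our main result holds in every dimension and for every support, and it has three parts.
\begin{enumerate}[(i)]
\item The order map injects the set of \emph{all} components of the complement of $\ccA(f)$ into $\Lambda_V(\inter\cP_A)$ (Theorem \ref{thm:order}).
\item This target is optimal. Each of its elements is the order of a component for some polynomial with the same support and the same arguments at the vertices
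(Theorem \ref{thm:range}).
\item For generic arguments of the coefficients, an order occurs for every choice of moduli if and only if it belongs to a lopsided component (Theorem \ref{thm:persistent}).
\end{enumerate}
Thus $\cP_A$ does for coamoebas what $\Delta$ does for amoebas, and the zonotope takes the place of $V$. The existence of some injective labelling is to be
expected from the shell. The principal point is (ii), which says that Descartes' rule of signs on the edges is the only obstruction to the existence of a component.
For generic patchworked polynomials we also obtain a bijection between all components and the lattice points of an explicit polytope (Theorem \ref{thm:viro}).

In view of Rullg{\aa}rd's theorem one would hope that a single polynomial attains all the orders. We decide this for maximally sparse polynomials, those with $A=V$.
Suitable moduli exist for all such polynomials if and only if $m\le1$ or $n=m=2$ (Theorem \ref{thm:all}). So the full analogue of Rullg{\aa}rd's theorem is false.
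We do not determine, in general, which subsets of the target occur as images.

The paper is arranged as follows. Section \ref{sec:prel} defines $\Lambda_V$ and collects standard facts. Section \ref{sec:order} constructs the order map.
It also gives a negative answer to the question in \cite[Section 4]{FJ} of whether the volume bound holds for the non-closed coamoeba.
Section \ref{sec:range} determines the range, and Section \ref{sec:sparse} treats maximally sparse polynomials.

\subsection{Notation}
As in \cite{FJ}, $\ccc(S)$ is the set of connected components of $\mathbf{T}^n\setminus S$. Coamoebas are also regarded as periodic subsets of $\R^n$.
The principal argument is $\arg_\pi$. For a face $\Gamma$ of $\Delta$, the truncation $f_\Gamma$ is the sum of the terms of $f$ with exponents in $\Gamma$.
For a vector $r\in\R_+^A$ of positive numbers, $f_r=\sum r_\alpha c_\alpha z^\alpha$. We put
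\[
M_\alpha(x)=|c_\alpha|e^{\langle\alpha,x\rangle},\qquad M(x)=\sum_{\alpha\in A}M_\alpha(x),\qquad x\in\R^n.
\]
Elements of $\R^A$ are row vectors, and distances between them are taken in the maximum norm.

\section{Preliminaries}
\label{sec:prel}

Let $V\subset W\subset A$. An \emph{affine dependency} of $W$ is a vector $\lambda\in\R^W$ with $\sum\lambda_\alpha=0$ and $\sum\lambda_\alpha\alpha=0$.
A Gale dual $B_W$ is a matrix whose columns form a basis of the lattice of integer affine dependencies. The map $\phi\mapsto\phi B_W$ is surjective, and its
kernel consists of the restrictions of affine functions to $W$. We define
\[
\Lambda_W=\big\{\psi\in\R^W\,\big|\,\psi_\alpha\equiv\arg c_\alpha \ (\mathrm{mod}\ 2\pi)\text{ for all }\alpha\in W\big\}\big/\sim,
\]
where $\psi\sim\psi'$ if $\psi_\alpha-\psi'_\alpha=2\pi(k_0+\langle\alpha,k\rangle)$ for some $(k_0,k)\in\Z\times\Z^n$ and all $\alpha\in W$. Further,
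\[
\Lambda_W(S)=\big\{[\psi]\in\Lambda_W\,\big|\,\psi B_W\in S\big\}.
\]
The map $[\psi]\mapsto\psi B_W$ sends $\Lambda_W$ onto a translate of $2\pi\Z^{|W|-n-1}$, which we call the translated lattice of $W$. Each fibre has $g_W$ elements,
where $g_W$ is the greatest common divisor of the maximal minors of the matrix with columns $(1,\alpha)$, $\alpha\in W$. In particular, $\Lambda_W(S)$ is finite when $S$ is bounded.
If $\psi B_W=\phi B_W$ then, after adding a constant to $\phi$, there is a $\theta\in\R^n$ with
\begin{equation}
\label{eqn:lift}
\phi_\alpha=\psi_\alpha+\langle\alpha,\theta\rangle,\qquad\alpha\in W.
\end{equation}

The set $\cP_A$ is bounded because the edge graph of $\Delta$ is connected. A linear surjection maps the interior of a full-dimensional convex set onto the interior of its image.
Hence $\inter\cZ_A$ and $\inter\cP_A$ are obtained by making the inequalities strict in \eqref{eqn:Z} and Definition \ref{dfn:P}.

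The next lemma is a form of the known description of the closed coamoeba by truncations, see \cite{J,NS1}. It does not require $\Delta$ to have full dimension.

\begin{lemma}
\label{lem:margin}
A point $\theta$ lies outside $\ccA(f)$ if and only if
\[
\inf_{x\in\R^n}|f(e^{x+i\theta})|/M(x)>0.
\]
The set of pairs $(c,\theta)\in(\C^*)^A\times\R^n$ with this property is open.
\end{lemma}

\begin{proof}
A small change of $(c,\theta)$ multiplies each term by a factor which is close to $1$ and independent of $x$. So positivity of the infimum is an open condition,
and it implies $\theta\notin\ccA(f)$.

Suppose that the quotient tends to zero along a sequence $x_k$. The exponential sums $g_k(w)=f(e^{x_k+w})/M(x_k)$ have coefficients whose moduli add up to $1$.
Hence a subsequence converges locally uniformly on $\C^n$ to an exponential sum $g\not\equiv0$, and $g(i\theta)=0$. Hurwitz's theorem, applied on a complex line through
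$i\theta$ on which $g\not\equiv0$, gives zeros $w_k\to i\theta$ of $g_k$. Then $\Im w_k\in\cA(f)$, and so $\theta\in\ccA(f)$.
\end{proof}

A vector $\omega\in\R^A$ is called a \emph{height function}. A \emph{cell} of $\omega$ is the set of all $\alpha\in A$ maximizing $\langle\alpha,x\rangle-\omega_\alpha$, for some
$x\in\R^n$. The convex hulls of the cells form a polyhedral subdivision of $\Delta$, see \cite{DRS}. If all cells are affinely independent, then the subdivision is a
regular triangulation, and every nonempty subset of a cell is a cell. Following Viro \cite{Vi}, we consider the patchworked polynomials
\[
f^{t\omega}(z)=\sum_{\alpha\in A}e^{-t\omega_\alpha}c_\alpha z^\alpha,\qquad t\to+\infty.
\]

\section{The order map for the coamoeba}
\label{sec:order}

We say that $\alpha\in A$ \emph{dominates} at $x$ if $M_\alpha(x)>\sum_{\beta\ne\alpha}M_\beta(x)$. This is Purbhoo's lopsidedness condition for amoebas \cite{P}.
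The set $D_\alpha$ of such $x$ is open and convex, since $M/M_\alpha$ is a convex function. We call $\alpha$ \emph{dominant} if $D_\alpha$ is nonempty. Every vertex is dominant.

Let $\theta\in\R^n\setminus\cA(f)$, and let $\Phi\colon\R^n\to\R$ be a continuous argument of the function $x\mapsto f(e^{x+i\theta})$. For a dominant $\alpha$ put
\begin{equation}
\label{eqn:phase}
\phi_\alpha=\Phi(x)-\arg_\pi\frac{f(e^{x+i\theta})}{c_\alpha e^{\langle\alpha,x+i\theta\rangle}},\qquad x\in D_\alpha.
\end{equation}
The quotient lies in the disc $|w-1|<1$. So the right hand side is continuous on $D_\alpha$, and it is congruent to $\arg c_\alpha+\langle\alpha,\theta\rangle$ modulo $2\pi$.
It is therefore independent of $x$. We call the numbers $\phi_\alpha$ the \emph{phases} of $f$ at $\theta$. They are determined up to a common multiple of $2\pi$.
Note that $|\Phi-\phi_\alpha|<\pi/2$ on $D_\alpha$, and that $\Phi(x)\to\phi_\alpha$ when $M_\alpha(x)/M(x)\to1$. These definitions also apply to truncations.

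\begin{lemma}
\label{lem:continuity}
Let $\alpha,\beta$ be dominant for $f$. Near $(c,\theta)$, the difference $\phi_\alpha-\phi_\beta$ is continuous on the set of pairs for which $\theta$ lies outside the coamoeba.
If the arguments of the coefficients are fixed, then $\phi_\alpha-\phi_\beta-\langle\alpha-\beta,\theta\rangle$ is locally constant on this set.
\end{lemma}

\begin{proof}
Fix a segment from $D_\beta$ to $D_\alpha$. Dominance at its endpoints is an open condition on $c$, and the increment of $\Phi$ along it depends continuously on $(c,\theta)$.
The first claim follows from \eqref{eqn:phase}. The second expression takes its values in a coset of $2\pi\Z$.
\end{proof}

\begin{lemma}
\label{lem:face}
Let $\theta\notin\ccA(f)$, and let $\Gamma$ be a face of $\Delta$. Then $\theta\notin\ccA(f_\Gamma)$, and $f$ and $f_\Gamma$ have the same phases at the vertices of\/ $\Gamma$.
\end{lemma}

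\begin{proof}
Choose $\xi$ so that $\langle\cdot,\xi\rangle$ attains its maximum on $\Delta$ exactly on $\Gamma$. As $R\to\infty$, the quotient $f(e^{x+R\xi+i\theta})/M(x+R\xi)$ tends locally uniformly
in $x$ to the corresponding quotient for $f_\Gamma$ at $x$. The first claim follows from Lemma \ref{lem:margin}.

For each vertex $v$ of $\Gamma$, choose a point $x_v$ at which $v$ dominates in $f_\Gamma$. For large $R$, the vertex $v$ dominates in $f$ at $x_v+R\xi$. Moreover, suitable continuous arguments of
$f(e^{x+R\xi+i\theta})$ and $f_\Gamma(e^{x+i\theta})$ differ by less than $\pi/2$ on the convex hull of the points $x_v$. The two phases at $v$ then differ by less than $3\pi/2$.
They are congruent modulo $2\pi$, and hence equal.
\end{proof}

We now apply Descartes' rule to the argument of a univariate sum, a classical device (compare \cite{K}).

\begin{lemma}
\label{lem:edge}
If $\theta\notin\ccA(f)$, then
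\begin{equation}
\label{eqn:edge}
|\phi_u-\phi_v|<\pi\,\ell(u,v)\qquad\text{for every edge }[u,v]\text{ of }\Delta.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma=[u,v]$ and $\ell=\ell(u,v)$. By Lemma \ref{lem:face}, the function $h(s)=f_\Gamma(e^{s(v-u)+i\theta})$ has no real zeros, and it has a continuous argument
with limits $\phi_u$ at $-\infty$ and $\phi_v$ at $+\infty$. If $|\phi_u-\phi_v|>\pi\ell$, then this argument takes the values $a,a+\pi,\dots,a+\ell\pi$ for some $a$.
So $\Im(e^{-ia}h)$, a real exponential sum with at most $\ell+1$ terms, has $\ell+1$ real zeros. By Descartes' rule it vanishes identically. The argument of $h$ is then constant,
a contradiction. Thus $|\phi_u-\phi_v|\le\pi\ell$ on the open set $\R^n\setminus\ccA(f)$. By Lemma \ref{lem:continuity}, the difference is locally a nonconstant affine function of $\theta$,
so the inequality is strict.
\end{proof}

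Injectivity is proved by counting zeros on complex lines, in the spirit of \cite{FPT}.

\begin{lemma}
\label{lem:injective}
Let $\theta,\theta'\in\R^n\setminus\ccA(f)$ have phases $\phi$ and $\phi'$ such that
$\phi_v-\langle v,\theta\rangle=\phi'_v-\langle v,\theta'\rangle$ for all $v\in V$. Then $\theta$ and $\theta'$ lie in the same component of\/ $\R^n\setminus\ccA(f)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:continuity}, the hypothesis is preserved when $\theta$ and $\theta'$ are moved slightly. We may thus assume that $\langle\cdot,\eta\rangle$ is injective on $A$,
where $\eta=\theta'-\theta$. Let it take its minimum at the vertex $u$ and its maximum at the vertex $v$. Fix $x\in\R^n$ and consider
\[
g(\zeta)=f(e^{x+i\theta+\zeta\eta}),\qquad 0\le\Im\zeta\le1.
\]
For large $R$ there are no zeros on the boundary of the rectangle cut out by $|\Re\zeta|\le R$. As $R\to\infty$, the increments of $\arg g$ along its bottom, right, top and left sides tend to
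\[
\phi_v-\phi_u,\qquad\langle v,\eta\rangle,\qquad\phi'_u-\phi'_v,\qquad-\langle u,\eta\rangle.
\]
By hypothesis these add up to zero, so $g$ has no zeros in the strip. Since $x$ is arbitrary, the segment $[\theta,\theta']$ misses $\cA(f)$.
So do all its small translates, and hence it misses $\ccA(f)$.
\end{proof}

\begin{theorem}
\label{thm:order}
Let $W\supset V$ be a set of dominant exponents. Then
\[
\ord_W(\Theta)=\big[(\phi_\alpha-\langle\alpha,\theta\rangle)_{\alpha\in W}\big],\qquad\theta\in\Theta,
\]
defines an injective map $\ccc(\ccA(f))\to\Lambda_W$. For $W=V$ we obtain an injection
\[
\ord\colon\ccc(\ccA(f))\longrightarrow\Lambda_V(\inter\cP_A).
\]
\end{theorem}

\begin{proof}
Put $\psi_\alpha=\phi_\alpha-\langle\alpha,\theta\rangle$. Another choice of $\Phi$ adds a constant $2\pi k_0$ to $\psi$, and replacing $\theta$ by $\theta-2\pi k$ adds
$2\pi\langle\alpha,k\rangle$ to $\psi_\alpha$. These choices produce exactly the representatives of $[\psi]$. By Lemma \ref{lem:continuity} the class is locally constant, so the map is well defined.
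If two components have the same order, then we can make the choices so that the vectors $\psi$ agree, and Lemma \ref{lem:injective} shows that the components coincide.
Finally, for $W=V$ we have $\psi B_V=\phi B_V\in\inter\cP_A$ by Lemma \ref{lem:edge}.
\end{proof}

\begin{definition}
We call $\ord$ the \emph{order map} of the coamoeba, and we denote its image by $\Ord(f)$.
\end{definition}

By the proof above, $[\psi]\in\Ord(f)$ if and only if there is a $\theta\in\R^n\setminus\ccA(f)$ at which the vertex phases are given by \eqref{eqn:lift}. The link with \cite{FJ} is as follows.

\begin{proposition}
\label{pro:lopsided}
The orders of the lopsided components are the restrictions to $V$ of the elements of $\Lambda_A(\inter\cZ_A)$.
\end{proposition}

\begin{proof}
If $f$ is strictly lopsided at $\theta$, then its terms have arguments $\phi_\alpha$, $\alpha\in A$, in an open interval of length $\pi$. We can choose $\Phi$ with values in this interval,
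and then the $\phi_v$ are the vertex phases. The vector $\psi\in\R^A$ defined by \eqref{eqn:lift} satisfies $\psi B_A=\phi B_A\in\inter\cZ_A$, and it restricts to the order.
Conversely, if $[\psi]\in\Lambda_A(\inter\cZ_A)$, then \eqref{eqn:lift} holds for some $\theta$ and some $\phi$ whose entries differ by less than $\pi$. So $f$ is strictly lopsided at $\theta$.
\end{proof}

The point $\phi B_A$ in this proof is the order defined in \cite{FJ}. In particular, if $A=V$ and $g_A=1$, then $\ord$ agrees with their map on the lopsided components.

Phases are defined on the whole complement of $\cA(f)$. This lets us answer the question at the end of \cite[Section 4]{FJ}.

\begin{theorem}
\label{thm:nonclosed}
For every $n\ge2$ there is a polynomial with $|\ccc(\cA(f))|>n!\Vol(\Delta)$. The ratio of the two sides can be at least $2^{n-1}/n$.
\end{theorem}

\begin{proof}
The Newton polytope of
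\[
f(z)=i(1+z_n)+\sum_{j=1}^{n-1}z_j(1-jz_n)
\]
is a prism with $n!\Vol(\Delta)=n$. For $\theta\in\{0,\pi\}^{n-1}\times\{0\}$ we have $\Im f(e^{x+i\theta})>0$. So $\theta\notin\cA(f)$, and we may take $0<\Phi<\pi$.
The phases of the monomials $1$, $z_n$, $z_j$ and $z_jz_n$ are then $\pi/2$, $\pi/2$, $\theta_j$ and $\pi-\theta_j$. Their combination with the affine dependency $(1,-1,-1,1)$
equals $\pi-2\theta_j$. By Lemma \ref{lem:continuity}, this combination of phases is a locally constant function on $\mathbf{T}^n\setminus\cA(f)$.
Hence the $2^{n-1}$ points lie in distinct components, and $2^{n-1}>n$ for $n\ge3$.

For $n=2$ take $f=z_2-p(z_1)$ with $p(z)=(z+i)(z-1)(z-2)(z-3)$, so that $2\Vol(\Delta)=4$. The slice of $\cA(f)$ over $\theta_1$ consists of the arguments of the nonzero values of $p$
on the ray $\R_+e^{i\theta_1}$. For $\theta_1=0$ it consists of four disjoint open arcs, because $\arg(s+i)$ decreases from $\pi/2$ to $0$ on $\R_+$ while the real cubic factor changes sign three times.
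For small $\theta_1\ne0$, the increment of $\arg p$ along the ray is close to $\pm3\pi-\pi/2$, so the slice is the whole circle. This gives four components over $\theta_1=0$.
There is at least one more, since the slice over $\theta_1=\pi$ is a quarter circle.
\end{proof}

\section{The range of the order map}
\label{sec:range}

We shall produce components by patchworking. It is known that, in the tropical limit, a coamoeba is assembled from the coamoebas of the cells, see \cite{NS2}.
We need a version of this principle that keeps track of the phases.

\begin{lemma}
\label{lem:patch}
Let $\omega$ be a height function, and let $\theta\in\R^n$ and $\phi\in\R^A$ satisfy $\phi_\alpha\equiv\arg c_\alpha+\langle\alpha,\theta\rangle$ modulo $2\pi$.
Assume that $|\phi_\alpha-\phi_\beta|<\pi$ whenever $\alpha$ and $\beta$ lie in a common cell. Then, for all large $t$, we have $\theta\notin\ccA(f^{t\omega})$, and the phase of
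$f^{t\omega}$ at each dominant $\alpha$ is $\phi_\alpha$.
\end{lemma}

\begin{proof}
Put
\[
d_\alpha(x)=\max_{\beta\in A}\big(\langle\beta,x\rangle-\omega_\beta\big)-\big(\langle\alpha,x\rangle-\omega_\alpha\big)\ge0.
\]
If $S\subset A$ is not contained in a cell, then $\max_{\alpha\in S}d_\alpha$ is everywhere positive. As a maximum of finitely many affine functions it attains its infimum.
Hence there is a $\delta>0$ such that, for every $x$, the set $\{\alpha\mid d_\alpha(x)<\delta\}$ is contained in a cell.

Let $\kappa<\pi$ bound the differences of $\phi$ on the cells, and consider
\[
F_s(x)=\sum_{\alpha\in A}|c_\alpha|\,e^{-td_\alpha(x)+is\phi_\alpha},\qquad 0\le s\le1.
\]
The terms with $d_\alpha(x)<\delta$ lie in a sector of angle $\kappa$, and one of them has $d_\alpha(x)=0$. Therefore
\[
|F_s(x)|\ge\cos(\kappa/2)\min_\alpha|c_\alpha|-e^{-t\delta}\sum_\alpha|c_\alpha|,
\]
which is positive for large $t$. The terms of $F_1(x)$ are those of $f^{t\omega}(e^{tx+i\theta})$ times a common positive factor, and their moduli add up to at most $\sum|c_\alpha|$.
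So $\theta\notin\ccA(f^{t\omega})$ by Lemma \ref{lem:margin}.

Take the continuous argument of $F_s(x)$ on $[0,1]\times\R^n$ that vanishes for $s=0$. If $\alpha$ dominates at $tx$, then $e^{-is\phi_\alpha}F_s(x)$ has positive real part for all $s$.
Hence $|\arg F_s(x)-s\phi_\alpha|<\pi/2$ for all $s$, and $s=1$ gives the last claim.
\end{proof}

The next lemma is the key step. It passes from the edges of $\Delta$ to a whole subdivision. The heights are those of a placing construction \cite{DRS}, in which we place
the points in order of increasing phase. Let $E$ be the set of points of $A$ lying on edges of $\Delta$.

\begin{lemma}
\label{lem:placing}
If $\phi\in\R^V$ satisfies \eqref{eqn:edge}, then there are an extension of $\phi$ to $E$ and a height function $\omega\in\R^A$ such that all cells lie in $E$, and
$|\phi_\alpha-\phi_\beta|<\pi$ whenever $\alpha$ and $\beta$ lie in a common cell.
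\end{lemma}

\begin{proof}
Call two points of $E$ neighbours if they are consecutive on an edge. Extend $\phi$ so that its successive values along each edge form an arithmetic progression.
Then $\phi$ is monotone along each edge, and its values at neighbours differ by less than $\pi$. For $\alpha\in E$ put
\[
\Delta_\alpha=\Conv\{\gamma\in E\mid\phi_\gamma<\phi_\alpha+\pi\},
\]
and let $K_\alpha$ be the convex cone generated by $\Delta_\alpha-\alpha$. The polytope $\Delta_\alpha$ contains $\alpha$ and all its neighbours.

We claim that $\Delta-\alpha\subset K_\alpha$. If $\alpha$ is a vertex, this holds because the edge directions at $\alpha$ generate the tangent cone of $\Delta$.
Otherwise $\alpha$ is interior to an edge $[u,v]$, and by monotonicity we may assume $\phi_u\le\phi_\alpha$. Then $\Delta_u\subset\Delta_\alpha$.
The two neighbours of $\alpha$ show that $K_\alpha$ contains the line $\R(\alpha-u)$. Hence $K_\alpha$ contains $\Delta_u-u$. It then contains $\Delta-u$ by the vertex case,
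and so also $\Delta-\alpha$.

Now let $\alpha,\beta\in E$ satisfy $\phi_\beta\ge\phi_\alpha+\pi$. By the claim, $(1-\varepsilon)\alpha+\varepsilon\beta\in\Delta_\alpha$ for some $\varepsilon\in(0,1)$.
So there is a convex combination
\begin{equation}
\label{eqn:combination}
(1-\varepsilon)\alpha+\varepsilon\beta=\sum_{\gamma\in E,\ \phi_\gamma<\phi_\beta}\nu_\gamma\gamma.
\end{equation}
Fix one for each such pair. Put $\omega_\gamma=e^{R\phi_\gamma}$ for $\gamma\in E$, with $R$ so large that $\varepsilon\omega_\beta>\sum\nu_\gamma\omega_\gamma$ for all these pairs.
If $\alpha$ and $\beta$ both maximized $\langle\gamma,x\rangle-\omega_\gamma$, then \eqref{eqn:combination} would give
$(1-\varepsilon)\omega_\alpha+\varepsilon\omega_\beta\le\sum\nu_\gamma\omega_\gamma$. Hence they lie in no common cell.
Finally, give the points of $A\setminus E$ heights exceeding those of all vertices. Such points lie in no cell.
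\end{proof}

\begin{theorem}
\label{thm:range}
Every element of $\Lambda_V(\inter\cP_A)$ belongs to $\Ord(g)$ for some polynomial $g$ with support $A$. The coefficients of $g$ can be taken to have the same arguments as those of $f$,
except at the points in the relative interiors of edges.
\end{theorem}

\begin{proof}
Let $[\psi]\in\Lambda_V(\inter\cP_A)$. Choose $\phi\in\R^V$ and $\theta$ satisfying \eqref{eqn:lift} and \eqref{eqn:edge}, and apply Lemma \ref{lem:placing}.
For $\alpha\in E\setminus V$, change the argument of $c_\alpha$ to $\phi_\alpha-\langle\alpha,\theta\rangle$, and call the new polynomial $h$.
For $\alpha\in A\setminus E$, put $\phi_\alpha=\arg_\pi c_\alpha+\langle\alpha,\theta\rangle$. By Lemma \ref{lem:patch}, we can take $g=h^{t\omega}$ with $t$ large.
\end{proof}

The proof shows slightly more: the vectors of vertex phases that occur outside closed coamoebas of polynomials with support $A$ are exactly the solutions of \eqref{eqn:edge}.
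We turn to a converse of Lemma \ref{lem:patch}.

\begin{lemma}
\label{lem:converse}
Let $\{\alpha,\beta\}$ be a two-point cell of $\omega$, and let $0<\varepsilon<\pi/2$. For all large $t$, both $\alpha$ and $\beta$ are dominant for $f^{t\omega}$, and
$|\phi_\alpha-\phi_\beta|<\pi+2\varepsilon$ at every $\theta\notin\cA(f^{t\omega})$.
\end{lemma}

\begin{proof}
Let $x_0$ be a point defining the cell, and choose $\eta$ with $\langle\beta-\alpha,\eta\rangle=1$. Restrict $f^{t\omega}(e^{x+i\theta})$ to the segment $x=tx_0+s\eta$, $|s|\le S$.
Divide by the modulus of the $\alpha$-term, and rotate so that the $\beta$-term is positive. The result has the form
\[
h(s)=e^{ia}+|c_\beta/c_\alpha|\,e^s+\rho(s),\qquad a\in\R,
\]
where $\rho$ is the sum of the other terms. These terms and their derivatives tend to zero as $t\to\infty$, uniformly in $s$ and $\theta$.
Fix $S$ so large that, for large $t$, the exponent $\alpha$ dominates at $s=-S$ with $|\Phi-\phi_\alpha|<\varepsilon$, and $\beta$ dominates at $s=S$ with $|\Phi-\phi_\beta|<\varepsilon$.

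For large $t$ we also have $|\arg_\pi h'|<\varepsilon$, so both functions $\Im(e^{\pm i\varepsilon}h)$ are strictly monotone. Therefore $\Phi-\phi_\beta$, which is a continuous argument of $h$,
meets each of the sets $\pm\varepsilon+\pi\Z$ at most once. It ends in $(-\varepsilon,\varepsilon)$, so it stays in $(-\pi-\varepsilon,\pi+\varepsilon)$. Evaluating at $s=-S$ finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:viro}
Let $\omega$ have affinely independent cells, and let $T$ be the resulting triangulation, with vertex set $W$. Put
\[
\cP_T=\big\{\phi B_W\,\big|\,\phi\in\R^W,\ |\phi_\alpha-\phi_\beta|\le\pi\text{ for every edge }[\alpha,\beta]\text{ of }T\big\}.
\]
For all large $t$, the image of the injection $\ord_W\colon\ccc(\ccA(f^{t\omega}))\to\Lambda_W$ contains $\Lambda_W(\inter\cP_T)$ and is contained in $\Lambda_W(\cP_T)$.
In particular, if the translated lattice of\/ $W$ misses the boundary of $\cP_T$, then $\ord_W$ is a bijection onto $\Lambda_W(\inter\cP_T)$.
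\end{theorem}

\begin{proof}
By Lemma \ref{lem:converse}, for large $t$ all points of $W$ are dominant and the image lies over $(1+2\varepsilon/\pi)\cP_T$. For small $\varepsilon$ this polytope contains
the same points of the translated lattice as $\cP_T$. Conversely, for each of the finitely many $[\psi]\in\Lambda_W(\inter\cP_T)$, choose $\phi$ and $\theta$ as in \eqref{eqn:lift} with
$|\phi_\alpha-\phi_\beta|<\pi$ on the edges of $T$. Put $\phi_\alpha=\arg_\pi c_\alpha+\langle\alpha,\theta\rangle$ for $\alpha\notin W$. All cells lie in $W$, so Lemma \ref{lem:patch} applies.
\end{proof}

We can now say what distinguishes the zonotope.

\begin{theorem}
\label{thm:persistent}
If $[\psi]\in\Ord(f_r)$ for every $r\in\R_+^A$, then $[\psi]$ is the restriction to $V$ of an element of $\Lambda_A(\cZ_A)$. Consequently, if the translated lattice of $A$ misses the boundary of $\cZ_A$,
then $\bigcap_r\Ord(f_r)$ is exactly the set of orders of the lopsided components.
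\end{theorem}

\begin{proof}
We first extend $\psi$ to $A$. Let $X$ be the set of $(r,\theta)\in\R_+^A\times\R^n$ such that $\theta\notin\ccA(f_r)$ and the vertex phases of $f_r$ can be normalized to be
$\psi_v+\langle v,\theta\rangle$. We use this normalization on $X$. By Lemmas \ref{lem:margin} and \ref{lem:continuity}, the set $X$ is open. Its fibres over $\R_+^A$ are nonempty by assumption,
and connected by Lemmas \ref{lem:continuity} and \ref{lem:injective}.

For $\alpha\in A$, let $U_\alpha$ be the set of $r$ such that $\alpha$ is dominant for $f_r$. It is open and nonempty. It is also connected, because dominance is a convex condition on $(\log r,x)$.
The part of $X$ over $U_\alpha$ maps onto $U_\alpha$ by an open map with connected fibres, so it is connected. By Lemma \ref{lem:continuity}, the function
$\phi_\alpha-\langle\alpha,\theta\rangle$ is constant on it. We call this constant $\psi_\alpha$, which agrees with the given value if $\alpha\in V$.

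By the formula for the support function of a zonotope, the assertion $\psi B_A\in\cZ_A$ means that
\begin{equation}
\label{eqn:support}
|\langle\lambda,\psi\rangle|\le\frac\pi2\sum_{\alpha\in A}|\lambda_\alpha|
\end{equation}
for all affine dependencies $\lambda$ of $A$. Every dependency is a sum of dependencies of minimal support, with no cancellation in any coordinate \cite[Lecture 6]{Z}.
So we may assume that the support $C$ of $\lambda$ is minimal. A function on $C$ is then affine if and only if it is orthogonal to $\lambda$. Split $C=C_+\cup C_-$ according to the sign of $\lambda$.
As $|C|\ge3$, we may assume $|C_+|\ge2$.

Put $\omega=\lambda$ on $C$. Given $\alpha\in C_+$ and $\beta\in C_-$, choose $y\in\R^C$ which vanishes at $\alpha$ and $\beta$, is positive elsewhere, and satisfies
$\langle\lambda,y\rangle=\langle\lambda,\lambda\rangle$. This is possible since $C_+\ne\{\alpha\}$. Then $\omega-y$ is the restriction of an affine function $h_{\alpha\beta}$ on $\R^n$.
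On $A\setminus C$, choose $\omega$ larger than all the $h_{\alpha\beta}$. We get $h_{\alpha\beta}\le\omega$ on $A$, with equality exactly at $\alpha$ and $\beta$. So each such pair is a cell.

Apply Lemma \ref{lem:converse} to these cells, take $r_\gamma=e^{-t\omega_\gamma}$ with $t$ large, and pick $\theta$ with $(r,\theta)\in X$. All points of $C$ are dominant, so
$\langle\lambda,\psi\rangle=\sum_{\gamma\in C}\lambda_\gamma\phi_\gamma$. This sum is $\frac12\sum|\lambda_\gamma|$ times a convex combination of the differences $\phi_\alpha-\phi_\beta$ with
$\alpha\in C_+$ and $\beta\in C_-$. Each of these has modulus less than $\pi+2\varepsilon$. Since $\varepsilon$ is arbitrary, \eqref{eqn:support} follows.
The second statement follows from Proposition \ref{pro:lopsided}, whose description does not involve the moduli.
\end{proof}

\begin{example}
The genericity assumption in the second statement is needed. Let $f=1-z+z^2+iz^3$. Every $f_r$ has positive imaginary part on $\R_+$, so $\theta=0$ lies outside its coamoeba,
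with vertex phases $0$ and $\pi/2$. Suppose that this order came from a strictly lopsided point $\theta_0$, necessarily nonzero. By Lemma \ref{lem:injective}, some interval with endpoint $0$
would then miss $\cA(f_r)$ for all $r$. But for small $\theta\ne0$ the origin is interior to the convex hull of $1$, $-e^{i\theta}$ and $e^{2i\theta}$, so $f_r(e^{i\theta})=0$ for some $r$.
\end{example}

\section{Coamoebas of maximally sparse polynomials}
\label{sec:sparse}

From now on $A=V$, and we drop the subscripts from $\Lambda_V$, $\cP_A$ and $\cZ_A$. The two polytopes lie in the same space $\R^m$. They are defined by the same inequalities,
imposed on the edges for $\cP$ and on all pairs of vertices for $\cZ$. The preceding results give
\begin{equation}
\label{eqn:sandwich}
\Lambda(\inter\cZ)\subset\bigcap_r\Ord(f_r)\subset\Lambda(\cZ),\qquad\bigcup_r\Ord(f_r)=\Lambda(\inter\cP).
\end{equation}

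\begin{corollary}
\label{cor:equal}
All components are lopsided for all polynomials with support $A$ if and only if $\cP=\cZ$. This holds if any two vertices of $\Delta$ span an edge, and it holds if $m\le1$.
\end{corollary}

\begin{proof}
Every point of $\R^m$ lies in the translated lattice for a suitable choice of arguments. So the equivalence follows from \eqref{eqn:sandwich}, Proposition \ref{pro:lopsided} and the injectivity of $\ord$.
Of the remaining claims only the case $m=1$ needs an argument. Let $\lambda$ span the affine dependencies. As all points are vertices, $\lambda$ has at least two entries of each sign.
If $\lambda_u>0>\lambda_v$, there is thus a $y\ge0$, orthogonal to $\lambda$, that vanishes exactly at $u$ and $v$. It is affine, so $[u,v]$ is an edge.
As in the proof of Theorem \ref{thm:persistent}, the edge inequalities now imply $|\langle\lambda,\phi\rangle|\le\frac\pi2\sum|\lambda_\alpha|$.
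\end{proof}

For circuits this recovers a result of Forsg{\aa}rd \cite{F1}. We now ask whether the union in \eqref{eqn:sandwich} is attained for a single $r$.

\subsection{Pentagons}
We label the vertices $\alpha_j$ of a polygon cyclically, and we write $e_j=\alpha_{j+1}-\alpha_j$.

\begin{example}
The pentagon with vertices $(0,0)$, $(3,0)$, $(2,2)$, $(1,3)$, $(0,2)$ has the dependency $\lambda=(2,-2,3,0,-3)$. The vector $\phi=(0,0,\pi,0,-\pi)$ defines a point of $\cP$, and
$\langle\lambda,\phi\rangle=6\pi$ exceeds $\frac\pi2\sum|\lambda_j|=5\pi$. So $\cP\ne\cZ$, and some polynomials with this support have components that are not lopsided.
\end{example}

\begin{proposition}
\label{pro:pentagon}
If $\Delta$ is a pentagon, then $\Ord(f_r)=\Lambda(\inter\cP)$ for some $r$.
\end{proposition}

\begin{proof}
In terms of the increments $\delta_j=\phi_{j+1}-\phi_j$, the polygon $\cP$ is a linear image of $Q=\{\delta\in[-\pi,\pi]^5\mid\sum\delta_j=0\}$. The vertices of $Q$ are the permutations of
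$(\pi,\pi,0,-\pi,-\pi)$.

Call $j$ \emph{good} if the exterior angles at $\alpha_{j+2}$ and $\alpha_{j+3}$ add up to less than $\pi$. In that case $e_{j-1},e_j$ and $e_{j+1},e_{j+2},e_{j+3}$ generate two pointed cones meeting
only at the origin. So there is an $\eta$ with $\langle e_k,\eta\rangle>0$ for $k=j-1,j$ and $\langle e_k,\eta\rangle<0$ otherwise. Suppose that a vertex $\delta$ of $Q$ has
$|\delta_{j-1}+\delta_j|>\pi$. Up to sign, $\delta_{j-1}=\delta_j=\pi$ and the other entries are nonpositive. For small $\varepsilon>0$, the numbers $\delta_k-\varepsilon\langle e_k,\eta\rangle$ lie in $(-\pi,\pi)$
and define the same point of $\cP$. This point is therefore interior. Hence every vertex of $\cP$ comes from a point of $Q$ with $|\phi_{j+1}-\phi_{j-1}|\le\pi$ for all good $j$.

Any four exterior angles add up to less than $2\pi$, so of two nonadjacent indices at least one is good. It follows that there are three consecutive good indices, and hence two nonadjacent ones.
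Let $\omega$ be $1$ at these two vertices and $0$ at the others. Its triangulation $T$ cuts off the two vertices, so $\cP_T=\cP$. Theorems \ref{thm:order} and \ref{thm:viro} finish the proof.
\end{proof}

\subsection{Orders that exclude each other}
Say that two vertices $u$ and $v$ are \emph{linked} if, at some point $x_0$, both $M_u(x_0)$ and $M_v(x_0)$ are maximal among the $M_\alpha(x_0)$. This means that they lie in a common cell of
$\omega=-\log|c|$. If $\Delta$ is a polygon, we can refine this subdivision to a triangulation without new vertices, and then all its edges join linked vertices.

\begin{lemma}
\label{lem:linked}
Let $f$ have $N$ terms, and let $u\ne v$ be linked. Suppose that $\langle u-\alpha,\xi\rangle>\log N$ for all $\alpha\in A\setminus\{u\}$, and that $0<\varepsilon<e^{-\langle u-v,\xi\rangle}/N$.
Let $\chi\in\R^A$ have $\chi_u=\pi$, $\chi_v=-\pi/2$, and all other entries in $\pi\Z$. If $\phi$ is a phase vector of $f$ and $a\in\R$, then $a\pm\phi$ is not within distance $\varepsilon$ of $\chi$.
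\end{lemma}

\begin{proof}
Suppose that it is. After conjugating and rotating the function $f(e^{x+i\theta})=\sum M_\alpha(x)e^{i\phi_\alpha}$, we may assume that $\phi$ itself is within $\varepsilon$ of $\chi$.
Consider the union of the segment $[x_0,x_0+\xi]$ and a ray from $x_0$ in a direction interior to the outer normal cone of $v$. On the ray $M_v$ is the largest of the $M_\alpha$.
On the segment $M_u$ is the largest, and $M_v\ge e^{-\langle u-v,\xi\rangle}M_u$. On the whole path we thus have
\[
\Im f(e^{x+i\theta})\le-M_v(x)+\varepsilon M(x)<0.
\]
Along the ray $\Phi$ tends to $\phi_v\in(-\pi,0)$, so $-\pi<\Phi<0$ on the whole path. But $u$ dominates at $x_0+\xi$, where consequently $\Phi>\phi_u-\pi/2>0$.
\end{proof}

\begin{proposition}
\label{pro:polygon}
For every $N\ge6$ there is a lattice $N$-gon such that $f=\sum_jz^{\alpha_j}$ has $\Ord(f_r)\ne\Lambda(\inter\cP)$ for all $r$.
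\end{proposition}

\begin{proof}
For $k\in\Z/N\Z$, define $\chi^k$ by $\chi^k_k=-\pi/2$, $\chi^k_{k+2}=\chi^k_{k+4}=\pi$, and $\chi^k_j=0$ otherwise. Since $N\ge6$, consecutive entries differ by at most $\pi$.
The increments along $e_{k+1}$, $e_{k+2}$, $e_{k+3}$ are $\pi$, $-\pi$, $\pi$.

For the regular $N$-gon we have $e_{k+1}+e_{k+3}=2\cos(2\pi/N)e_{k+2}$, so $e_{k+1}$, $-e_{k+2}$, $e_{k+3}$ positively span the plane. Hence there is a constant $K$ such that
\begin{equation}
\label{eqn:pin}
|\langle\alpha_j-\alpha_0,\eta\rangle|\le K\max\big\{\langle e_{k+1},\eta\rangle,\,-\langle e_{k+2},\eta\rangle,\,\langle e_{k+3},\eta\rangle\big\}
\end{equation}
for all $j$, $k$ and $\eta$, and for all polygons in a neighbourhood $\mathcal{U}$ of the regular one. Shrinking $\mathcal{U}$, we find one $\varepsilon$ that is admissible in Lemma \ref{lem:linked}
for all these polygons and all pairs of vertices. The same $K$ and $\varepsilon$ serve for their dilates. Fix $\sigma>0$ with $(2K+1)\sigma<\varepsilon$.

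The vectors that satisfy \eqref{eqn:edge} and have distance less than $\sigma$ from $\chi^k$ form a nonempty open set. So there are distinct primes $q_k$ and such vectors
$\phi^k\in(2\pi/q_k)\Z^N$. We ask that the first coordinate of $\alpha_j$ be congruent to $q_k\phi^k_j/2\pi$ modulo $q_k$, for all $j$ and $k$. By the Chinese remainder theorem,
this can be achieved by moving the vertices of an arbitrarily large regular $N$-gon a bounded distance to lattice points. We may therefore assume that $\Delta$ is a dilate of a member of $\mathcal{U}$.
With $\theta^k=(2\pi/q_k,0)$, the numbers $\psi^k_j=\phi^k_j-\langle\alpha_j,\theta^k\rangle$ lie in $2\pi\Z$. Thus $[\psi^k]\in\Lambda(\inter\cP)$.

Suppose that $[\psi^k]\in\Ord(f_r)$. Then $f_r$ has a phase vector $\phi_j=\phi^k_j+\langle\alpha_j,\eta\rangle$ that satisfies \eqref{eqn:edge}. This forces the maximum in \eqref{eqn:pin} to be less than $2\sigma$.
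Up to an additive constant, $\phi$ is therefore within $(2K+1)\sigma$ of $\chi^k$. By Lemma \ref{lem:linked}, the vertices $\alpha_k$ and $\alpha_{k+2}$ are not linked for $f_r$.
This cannot hold for all $k$, since every triangulation of $\Delta$ without new vertices has a diagonal of the form $[\alpha_k,\alpha_{k+2}]$.
\end{proof}

\begin{proposition}
\label{pro:trapezoid}
For all large even $L$, the polynomial
\[
f(z)=-i+z_1^2+z_2-z_1z_2+z_3+z_1^{-L}z_2^{2L}z_3
\]
has $\Ord(f_r)\ne\Lambda(\inter\cP)$ for all $r$.
\end{proposition}

\begin{proof}
Number the exponents from $1$ to $6$ as they are written. The first four span a trapezoidal face $\Gamma$ with edges $12$, $24$, $34$, $13$, and the last two span an edge.
For $k\in\Z$ let $\psi^k=(-\pi/2,0,0,\pi,0,2\pi k)$. With $\tau=2\theta_2-\theta_1$, formula \eqref{eqn:lift} reads
\[
\phi=\big(-\tfrac\pi2,\ 2\theta_1,\ \theta_2,\ \pi+\theta_1+\theta_2,\ \theta_3,\ \theta_3+L\tau+2\pi k\big).
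\]
Consider the two choices
\[
k=3,\quad\theta=\big(-\tfrac{2\pi}L,-\tfrac{4\pi}L,\tfrac\pi4\big)\qquad\text{and}\qquad
k=\tfrac{3L}2-3,\quad\theta=\big(-\tfrac{2\pi}L,\tfrac{2\pi}L-\tfrac{3\pi}2,-\tfrac{3\pi}4\big).
\]
In both cases \eqref{eqn:edge} holds on the edges of $\Gamma$, and $\phi_5=\phi_6$ is within $3\pi/4$ of the other entries. So both classes $[\psi^k]$ lie in $\Lambda(\inter\cP)$.

Suppose that both lie in $\Ord(f_r)$. At a point $\theta$ realizing either of them, Lemma \ref{lem:edge} for the edges $34$, $24$, $13$ and $56$ gives
\[
\theta_1<0,\qquad\theta_2<\theta_1,\qquad\theta_2>-\tfrac{3\pi}2,\qquad|L\tau+2\pi k|<\pi.
\]
For $k=3$, the number $\tau=2(\theta_2-\theta_1)+\theta_1$ is a sum of two negative terms and exceeds $-7\pi/L$. So $(\theta_1,\theta_2)=O(1/L)$, and the phases on $\Gamma$ are
$(-\pi/2,0,0,\pi)+O(1/L)$. For $k=3L/2-3$, the number $\tau+3\pi=2(\theta_2+3\pi/2)-\theta_1$ is a sum of two positive terms and is less than $7\pi/L$.
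So $(\theta_1,\theta_2)=(0,-3\pi/2)+O(1/L)$, and on $\Gamma$ we have $-\pi/2-\phi=(0,-\pi/2,\pi,0)+O(1/L)$.

The error terms do not depend on $r$, and $\Gamma$ does not depend on $L$. For large $L$, Lemmas \ref{lem:face} and \ref{lem:linked} thus show that neither diagonal of $\Gamma$ joins vertices that are
linked for $(f_r)_\Gamma$. This is impossible.
\end{proof}

\begin{theorem}
\label{thm:all}
Let $n\ge2$ and $m\ge0$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item For every maximally sparse polynomial $f$ of dimension $n$ and codimension $m$, there is an $r\in\R_+^A$ such that $\ord\colon\ccc(\ccA(f_r))\to\Lambda(\inter\cP)$ is a bijection.
\item Either $m\le1$, or $n=m=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:equal}, together with \eqref{eqn:sandwich}, and Proposition \ref{pro:pentagon} show that (b) implies (a). Propositions \ref{pro:polygon} and \ref{pro:trapezoid} refute (a) for
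$n=2$, $m\ge3$ and for $n=3$, $m=2$. It remains to raise the dimension in these examples.

In both proofs, each of the classes $[\psi]$ that cannot occur together came with a pair $(\phi,\theta)$ satisfying \eqref{eqn:lift}, \eqref{eqn:edge} and $\max\phi-\min\phi<2\pi$.
Replace $f$ by $f+z_{n+1}$. The new Newton polytope is a pyramid over $\Delta$, and the codimension is unchanged. Extend $\psi$ by $0$ at the apex, and put
$\theta_{n+1}=(\max\phi+\min\phi)/2$. The extended pair has the same three properties. If all the extended classes occurred for one choice of moduli, then by Lemma \ref{lem:face}
all the original classes would occur for the truncation to the base. The theorem follows by induction on $n$.
\end{proof}

\end{document}
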